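# Damping law, amplitude and phase of quantum flutter in one-dimensional single-spin flipped Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract** An impurity injected into a one-dimensional Fermi gas faster than sound develops momentum oscillations known as quantum flutter. Their period has been identified by matching numerical data to Bethe-ansatz energy gaps. Here the oscillation itself is derived, in the thermodynamic limit and for finite coupling $c$ of either sign. First, each term in the spectral sum for the impurity momentum is written as a product of Cauchy determinants. Second, the Fermi-edge excitations are summed, and the decay exponents of the resulting oscillating terms are compared. For an injection momentum $Q>k_F$, the slowest term is $\mathcal A\,(t/t_F)^{-1-2d^2}\cos[\mu t+\pi d^2+\arctan(c/2Q)]$, where $\mu$ is the impurity chemical potential and $\pi d=\arctan(c/2k_F)$. Finally, the amplitude $\mathcal A$ is obtained in closed form. This term requires the irregular Bethe state, which the Pauli principle excludes for $Q<k_F$. An independent weak-coupling calculation reproduces its magnitude, sign and decay.

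# 1 Introduction

Cold-atom experiments can now follow a mobile impurity in a one-dimensional quantum liquid in real time [1,2]. A central prediction for this setting is quantum flutter: the momentum of a supersonic impurity oscillates long after its initial drop [3].

The flutter frequency has been associated with the gap between exciton-like and magnon-like states [3–6]. Yin and Zhao [7] extended this picture to attractive interactions. They found the period $\tau=2\pi/|\mu|$ by comparing finite-ring numerics with Bethe-ansatz (BA) energies.

Several other properties of the model [8] are known exactly. They include the eigenstates and overlaps [9,10], and the stationary momentum after injection [11] or a kick [12]. Sant'Ana [13] recently obtained the momentum matrix elements and a Fredholm-determinant representation of the dynamics for repulsion, and examined its long-time structure at infinite coupling. The orthogonality exponent of the polaron is known for both signs of the coupling [9,14].

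An energy gap does not say whether an oscillation survives, or why it dominates the other beats. To our knowledge, the damping law, amplitude and phase of flutter at finite coupling have not been derived. This paper obtains all three, in Eqs. (30) and (31).

The finite-size identities and the inequalities below are exact. The long-time expansion uses the form-factor method of Refs. [15,16], in which Fermi-edge excitations are summed and the remaining integrals are evaluated by stationary phase. As in those works, the remainder is not bounded with mathematical rigor. Stationary points other than the flutter point are assumed nondegenerate, so the comparison of exponents refers to generic $c$ and $Q$.

Section 2 recalls the exact solution, and Section 3 gives the spectral sum. Section 4 identifies the slowest oscillation. Section 5 evaluates and checks it, and Section 6 concludes.

# 2 Exact Solution of the Single-Spin-Flip Fermi Gas

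With $\hbar=2m=1$, the Hamiltonian on a ring of length $L$ is

$$\hat H=-\sum_{i=1}^N\partial_{x_i}^2+2c\sum_{i<j}\delta(x_i-x_j).\tag{1}$$

There are $N-1$ spin-up fermions and one spin-down impurity, with $N$ even. We set $a=c/2$, $n=(N-1)/L$, $k_F=\pi n$, $v_F=2k_F$ and $t_F=k_F^{-2}$. Initially the spin-up particles fill the momenta $q_m=2\pi m/L$ with $|m|<N/2$, and the impurity has momentum $Q>0$.

An eigenstate is labelled by a real rapidity $\lambda$ and $N$ distinct roots of

$$\cot\frac{k_jL}{2}=\frac{k_j-\lambda}{a},\qquad K=\sum_jk_j,\qquad E=\sum_jk_j^2.\tag{2}$$

Gas states ($b=0$) have real roots. Bound states ($b=1$, only for $c<0$) contain the pair $\lambda\pm ia$, up to exponentially small corrections. Irregular states are gas states with $\lambda=\infty$.

Let $y_l\in(0,L)$ be the coordinates relative to the impurity, and let $s_j=\sin(k_jL/2)$. The wave function is [9,10]

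$$\Psi=\det\big[\,s_j;\ e^{ik_j(y_1-L/2)};\ \dots;\ e^{ik_j(y_{N-1}-L/2)}\big]_{j=1}^N.\tag{3}$$

Both matching conditions at $y_l=0$ produce a row proportional to the first one. Hence, for every real $\lambda$, $\Psi$ is an eigenfunction of

$$\hat H_K=(K-\hat P_\uparrow)^2+\sum_l\big[-\partial_{y_l}^2+2c\,\delta(y_l)\big].\tag{4}$$

For large $L$, the real roots form a sea with particles $k_p$ and holes $k_h$. We call these *hard* when they lie away from $\pm k_F$. The two edges of the sea move outward by $2\pi\nu_\pm/L$, where

$$\nu_\pm=\theta_\pm+\ell_\pm,\qquad \theta_\pm=\frac12-\frac1\pi\arctan\frac{k_F\mp\lambda}{a},\qquad \ell_\pm\in\mathbb Z.\tag{5}$$

The density of roots is $L/2\pi+\mathcal K(k-\lambda)$, with $\mathcal K(k)=a/[\pi(k^2+a^2)]$. For a polynomial $f$, therefore,

$$\sum_jf(k_j)-\sum_mf(q_m)=\sum_\pm\nu_\pm f(\pm k_F)+\int_{-k_F}^{k_F}\!f(k)\mathcal K(k-\lambda)\,dk+2b\,\mathrm{Re}f(\lambda+ia)+\sum f(k_p)-\sum f(k_h).\tag{6}$$

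Put $W(\lambda)=\int_{-k_F}^{k_F}\mathcal K(k-\lambda)\,dk$, and let $h$ be the number of hard holes minus the number of hard particles. Taking $f=1,k,k^2$ gives

$$\nu_++\nu_-=1-W+h-2b,\qquad K=p(\lambda)+k_F(\ell_+-\ell_-)+\sum k_p-\sum k_h,\tag{7}$$

$$p(\lambda)=\int_0^\lambda(W+2b)\,d\lambda',\qquad v\equiv\frac{\partial_\lambda E}{\partial_\lambda K}=\frac{2\int_{-k_F}^{k_F}k\,\mathcal K(k-\lambda)\,dk+4b\lambda}{W+2b}.\tag{8}$$

On the gas branch $p$ is monotonic, $|p|\le k_F$ and $|v|<v_F$. Define

$$\xi(k)=\frac1\pi\arctan\frac ak,\qquad d=\xi(k_F)\in\left(-\tfrac12,\tfrac12\right).$$

The function $W$ has the sign of $c$ and vanishes at $\lambda=\infty$. Its modulus reaches its maximum, $1-2|d|$, only at $\lambda=0$.

Two families of states will be needed.

**Polaron at rest.** This state has $\lambda=0$ and $\nu_\pm=d$. It is a gas state for $c>0$ and a bound state for $c<0$. In both cases $p'(0)=1-2d$. Equation (6) gives the nearby energies $\mu+\beta p^2$, with [8]

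$$\mu=2d\,(k_F^2+a^2)+\frac{2ak_F}{\pi}-a^2,\qquad \beta=\frac{1-2d-\pi^{-1}\sin2\pi d}{(1-2d)^2}.\tag{9}$$

For $c<0$, $\mu$ equals the chemical potential $\mu_{\downarrow c}$ of Ref. [7].

**Magnon.** Near $\lambda=\infty$, each root in the sea shifts by $2a/[L(k-\lambda)]$. The sea acquires momentum $\kappa=-2an/\lambda$ and energy $\beta_{\rm m}\kappa^2$, where

$$\beta_{\rm m}=-\frac{\pi k_F}{3a}=-\frac\pi3\cot\pi d.\tag{10}$$

# 3 Analytical Calculation of the Quench Dynamics

The overlap below is known from Ref. [10]. The momentum matrix element was obtained for $c>0$ in Ref. [13], and a related one appears in Ref. [12]. We give a short derivation that also covers bound states.

Take as the dual of Eq. (3) the same determinant with $i\to-i$ in the exponents. It equals $\Psi^*$ for gas states and $-\Psi^*$ for bound states; this sign cancels in expectation values. By Eq. (2),

$$\int_0^Le^{i(k-k')(y-L/2)}dy=\frac{2ss'}{a}\left[\frac{\lambda-\lambda'}{k-k'}-1\right].$$

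The term $-1$ drops out of the scalar product because of the first row of Eq. (3). Let $B=\det[1/(k_j-k'_l)]$. The cofactors of this Cauchy matrix sum to $(K-K')B$. Omitting a common factor $(N-1)!$, we obtain

$$\langle\Psi'|\Psi\rangle=(K-K')\left[\frac{2(\lambda-\lambda')}a\right]^{N-1}B\prod_js_js_j'.\tag{11}$$

For identical states, the integral equals $L$ on the diagonal and $-2s_js_l/a$ off it. This gives

$$\langle\Psi|\Psi\rangle=\prod_j\rho_j\sum_j\frac{s_j^2}{\rho_j},\qquad \rho_j=L+\frac{2s_j^2}a,\qquad \sum_j\frac{s_j^2}{\rho_j}=\frac a2\,\partial_\lambda K.\tag{12}$$

Equation (4) implies

$$(E-E')\langle\Psi'|\Psi\rangle=(K-K')\langle\Psi'|K+K'-2\hat P_\uparrow|\Psi\rangle.$$

Dividing by $K-K'$ and letting $K'\to K$ yields

$$\langle\Psi'|\hat P_\downarrow|\Psi\rangle=\frac{E-E'}2\left[\frac{2(\lambda-\lambda')}a\right]^{N-1}B\prod_js_js'_j.\tag{13}$$

The occupation probability of an eigenstate with $K=Q$ is

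$$w=\left(\frac4L\right)^{N-1}\frac{D(k)^2\prod_js_j^2}{\langle\Psi|\Psi\rangle},\qquad D(k)=\det\left[\frac1{k_j-q_m}\,\Big|\,1\right]=\pm\frac{\Delta(k)\Delta(q)}{\prod_{j,m}(k_j-q_m)}.\tag{14}$$

Here $\Delta$ is the Vandermonde product, and the last column of $D$ consists of ones. The impurity momentum is $P(t)=\sum T\,e^{-i(E-E')t}$, summed over a ket (unprimed) and a bra (primed). Its off-diagonal terms are

$$T=ww'\,\frac{E-E'}2\left[\frac{L(\lambda-\lambda')}{2a}\right]^{N-1}\frac{B}{D(k)D(k')}.\tag{15}$$

An irregular state has free roots. It overlaps with the initial state only if those roots are $\{q_m\}\cup\{Q\}$, which requires $Q>k_F$. As $\lambda'\to\infty$ along this state, $D(k')\simeq(-L\lambda'/2a)^{N-1}$ and $w'\to1/N$. Equation (15) then becomes

$$T_{\rm ir}=-\frac wN\,\frac{E-E'}2\,\frac{\prod_m(Q-q_m)}{\prod_j(Q-k_j)}.\tag{16}$$

# 4 Long-Time Evolution of the Impurity Momentum

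## 4.1 Summation over eigenstates

We write the sum over kets as a sum over root quantum numbers, together with $\int d\lambda\,|\partial_\lambda K|\int(dx/2\pi)\,e^{ix(K-Q)}$, as in Refs. [10,13]. Doing the same for bras gives the phase

$$x(K-Q)-x'(K'-Q)-t(E-E').\tag{17}$$

Near each Fermi edge, the ket, the bra and the initial state occupy lattices shifted by $\nu$, $\nu'$ and $0$. Equation (15) contains one Cauchy determinant for each pair of lattices. Each determinant scales as $L^{-(\text{relative shift})^2/2}$, so the term $T_0$ without edge excitations scales as $L^{-(\nu^2+\nu'^2-\nu\nu')}$.

Let $m$ and $m'$ be the total outward displacements of the ket and bra roots, in lattice units. The restricted-sum identity of Ref. [16] states that

$$\sum\frac T{T_0}z^mz'^{m'}=(1-z)^{-\nu(\nu-\nu')}(1-z')^{-\nu'(\nu'-\nu)}(1-zz')^{-\nu\nu'}.\tag{18}$$

Here $z=e^{2\pi i(\pm x-v_Ft)/L}$ and $z'=e^{-2\pi i(\pm x'-v_Ft)/L}$. The powers of $L$ cancel, and each edge leaves a factor proportional to

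$$(v_Ft\mp x)^{-\nu(\nu-\nu')}\,(v_Ft\mp x')^{-\nu'(\nu'-\nu)}\,(x-x')^{-\nu\nu'}.\tag{19}$$

Stationarity of the phase (17) requires $x=vt$, $x'=v't$ and $K=K'=Q$. A hard particle or hole can then contribute in two ways:

- It is *shared* if it sits at a pole $k=k'$ of $B$. The remaining integral over $k$ confines $x-x'$ to values of order one.
- It is *unshared* if it sits at the stationary point $k=v/2$. A cluster of $|h|$ such roots carries a factor $\Delta(k)^2$ and contributes $t^{-h^2/2}$.

From now on $h$ and $h'$ count unshared excitations only, and $\boldsymbol\nu=(\nu_+,\nu_-)$. A term decays as $t^{-\eta}$, and there are two classes.

**Class I: at least one excitation is shared.** Then $v=v'$. The integrals over $x,\lambda,\lambda'$ give $t^{-1/2}$, and Eq. (19) gives $t^{-|\boldsymbol\nu-\boldsymbol\nu'|^2}$. The two clusters, including the poles between them, give $t^{-(h^2+h'^2-hh')/2}$. Hence

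$$\eta\ge\tfrac12+\tfrac12(h-h')^2+|\boldsymbol\nu-\boldsymbol\nu'|^2.\tag{20}$$

**Class II: no excitation is shared.** Then $x-x'\propto t$, and the integrals over $x,x',\lambda,\lambda'$ are of order one. Hence

$$\eta\ge\tfrac12(h^2+h'^2)+|\boldsymbol\nu|^2+|\boldsymbol\nu'|^2-\boldsymbol\nu\cdot\boldsymbol\nu'.\tag{21}$$

## 4.2 The slowest oscillation

For $Q>k_F$, the Appendix shows that every oscillating term of class II has $\eta>1+2d^2$.

For class I, shared excitations cancel from the difference of Eq. (7) between ket and bra:

$$\Sigma\equiv\sum_\pm(\nu_\pm-\nu'_\pm)=h-h'-2(b-b')-(W-W').$$

We also have $|W-W'|\le1-2|d|$ and $|\boldsymbol\nu-\boldsymbol\nu'|^2\ge\Sigma^2/2$. There are four cases.

1. If $|h-h'|\ge2$, then $\eta\ge5/2$.
2. If $h=h'$ and $b\ne b'$, then $|\Sigma|\ge1+2|d|$, so $\eta\ge1+2|d|+2d^2$.
3. If $h=h'$ and $b=b'$, then $p(\lambda)-p(\lambda')\in2k_F\mathbb Z$. For $\lambda=\lambda'$ the frequency is zero, and this is the only solution on the gas branch. Other bound solutions have $|\boldsymbol\nu-\boldsymbol\nu'|^2>2$ (Appendix, case (i)).
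4. If $|h-h'|=1$, then $|\Sigma|\ge2|d|$, so $\eta\ge1+2d^2$.

Equality in case 4 requires one rapidity to be $0$ and the other to be $\infty$. Then $v=0$, and there is a single unshared hole at $k=0$. The formula for $\Sigma$ leaves two possibilities.

In the first, which occurs only for $c<0$, the hole belongs to the state at $\lambda=\infty$. Its overlap with the initial state vanishes at that point and is $O(1/\lambda)=O(t^{-1/2})$ nearby. This term therefore decays faster.

In the second, the hole accompanies the polaron at rest. This exciton beats against the magnon at frequency $|\mu|$. The magnon's overlap is nonzero at $\lambda'=\infty$ only when the shared content is a single particle at $Q>k_F$.

Thus only one oscillation can decay as slowly as $t^{-1-2d^2}$, and it is absent for subsonic injection. We now show that its amplitude is nonzero for $Q>k_F$.

# 5 Quantum Flutter of the Spin-Down Particle

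## 5.1 The exciton–magnon term

At $\lambda=0$ the solutions of Eq. (2) are $\pm k_m$, $m\ge0$, with $k_m\simeq q_m+2\pi\xi(q_m)/L$ for $m\ge1$. For large $L$, $k_0\to0$ if $c>0$, and $k_0\to i|a|$ if $c<0$. The polaron at rest occupies the roots with $m<N/2$. Define

$$F(z)=\frac{\prod_{m<N/2}(z^2-k_m^2)}{\prod_{|m|<N/2}(z-q_m)},\qquad Y_L(z)=\prod_{m\ge N/2}\frac{z^2-k_m^2}{z^2-q_m^2}.$$

Comparing zeros, poles and the behavior at $i\infty$ gives

$$F(z)Y_L(z)=z-a\cot\frac{zL}2,\qquad Y_L(z)\to Y(z)=\exp\int_{k_F}^\infty\frac{2p\,\xi(p)\,dp}{p^2-z^2}.\tag{22}$$

It follows that

$$F'(k_j)=\frac{a\rho_j}{2s_j^2\,Y_L(k_j)},\qquad \frac{F(Q)}{Q+ia}\to\frac1{Y(Q+i0)}.\tag{23}$$

Let $Z_L$ be the weight (14) of the polaron at rest. The ket is obtained by moving one root from $k_h\approx0$ to $k_p\approx Q$. This multiplies $D$ by $\pm F(k_p)/[(k_p-k_h)F'(k_h)]$. Since $s_h^2\simeq1$ and $s_p^2\simeq a^2/(Q^2+a^2)$,

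$$w=Z_L\,\frac{4\,Y(0)^2F(Q)^2}{L^2Q^2(Q^2+a^2)}.$$

The bra is a magnon of momentum $\kappa$, with a particle at $k_p'=Q-\kappa$. The relevant $\kappa$ and $k_h$ are $O(t^{-1/2})$. We may therefore use Eq. (16), provided we keep the pole in $r=k_p-k_p'$:

$$T=Z_L\,\frac{2\mu\,Y(0)^2F(Q)}{NL^2Q\,(Q^2+a^2)}\,\frac1r.\tag{24}$$

Momentum conservation fixes the polaron momentum at $\kappa+k_h-r$. To the required order,

$$E-E'=\mu+2Qr+\beta(\kappa+k_h)^2-k_h^2-\beta_{\rm m}\kappa^2+E_{\rm edge},\tag{25}$$

where $E_{\rm edge}$ is the energy of the edge excitations of the ket. Three sums remain.

**The shared particle.** We have $r=2\pi(m+\xi(Q))/L$ with $m\in\mathbb Z$. The Fourier series of $e^{i\xi\vartheta}$ on $0<\vartheta<2\pi$ gives, for $0<2Qt<L$,

$$\sum_r\frac{e^{-2iQrt}}r=\frac L2\big[\cot\pi\xi(Q)-i\big]=\frac L{2a}(Q-ia).\tag{26}$$

**The magnon and the hole.** The quadratic form in Eq. (25) has determinant $-J$, where

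$$J=\beta-\beta_{\rm m}(1-\beta).$$

This quantity is positive at every finite coupling:

- For $c>0$, the inequalities $\pi x(1-x)\le\sin\pi x<\pi(1-x)$ at $x=2d$ give $0<\beta\le1$, while $\beta_{\rm m}<0$.
- For $c<0$, put $e=|d|$. Then $\beta_{\rm m}\le1/(3e)$ and $0\le(1+2e)(1-\beta)\le2e$, while $(1+2e)\beta>1$. Hence $\beta_{\rm m}(1-\beta)<\frac23\beta$.

The stationary point is therefore a nondegenerate saddle. The sum over $\kappa$ and $k_h$ equals $(L/2\pi)^2\,\pi/(t\sqrt J)$.

**The Fermi edges.** Equation (18), with $\nu=d$ and $\nu'=0$ at both edges, replaces $Z_Le^{-i\mu t}$ by

$$S(t)=Z_L\left(\frac L{2\pi iv_Ft}\right)^{2d^2}e^{-i\mu t}.$$

This is the contribution of the polaron and its edge excitations to the Ramsey signal of an impurity at rest.

Multiplying these factors, using Eq. (23) and adding the complex conjugate gives

$$\delta P(t)\simeq\frac{\mu\,Y(0)^2}{c\,k_FQ\sqrt J}\;\mathrm{Re}\,\frac{S(t)}{t\,Y(Q+i0)}.\tag{27}$$

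## 5.2 Damping law, amplitude and phase

It remains to evaluate $Z_L$. The residue of $F$ at $q_m$ is $-2a/[LY_L(q_m)]$. By Eq. (14), $D^2=(-1)^{N-1}\prod_jF'(k_j)/\prod_m\mathrm{Res}_{q_m}F$. Equations (12) and (23) then give the exact formula

$$Z_L=\frac1{\partial_\lambda K}\,\frac{Y_L(0)}{Y_L(k_0)^2}\prod_{m=1}^{N/2-1}\left[\frac{Y_L(q_m)}{Y_L(k_m)}\right]^2.\tag{28}$$

With $A_m=k_m^2-q_m^2$ and $X=q_l^2-q_m^2$, each ratio is

$$\frac{Y_L(q_m)}{Y_L(k_m)}=\prod_{l\ge N/2}\left[1-\frac{A_lA_m}{X(X+A_l-A_m)}\right].$$

Near the Fermi edge, these factors tend to $1-d^2/(l-m)^2$. The double product of the latter is asymptotically $G(1+d)G(1-d)(N/2)^{-d^2}$, where $G$ is the Barnes function. After dividing them out, the logarithm of what remains is a Riemann sum for $-I$, with

$$I=\int_0^{k_F}\!dk\int_{k_F}^\infty\!dp\left[\frac{4kp\,\xi(k)\xi(p)}{(p^2-k^2)^2}-\frac{d^2}{(p-k)^2}\right].$$

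This integral converges absolutely. Hence $Z_L\simeq\mathcal Z\,(N/2)^{-2d^2}$, where

$$\mathcal Z=\frac{G(1+d)^2\,G(1-d)^2\,e^{-2I}\,Y(0)}{(1-2d)\,Y(k_0)^2}.\tag{29}$$

The exponent agrees with Refs. [9,14].

Thus $S(t)=\mathcal Z\,(2it/t_F)^{-2d^2}e^{-i\mu t}$. Also, $\arg Y(Q+i0)=\arctan(a/Q)$. Substituting into Eq. (27) gives the main result: for $Q>k_F$ and $t\to\infty$,

$$\boxed{\;P(t)=\bar P(t)+\mathcal A\left(\frac t{t_F}\right)^{-1-2d^2}\cos\!\left(\mu t+\pi d^2+\arctan\frac c{2Q}\right)+\dots\;}\tag{30}$$

$$\mathcal A=\frac{2^{-2d^2}\,\mathcal Z\,\mu\,k_F\,Y(0)^2}{c\,Q\,\sqrt J\;|Y(Q+i0)|}>0.\tag{31}$$

Here $\bar P(t)$ is the non-oscillating part, which we do not calculate. The dots denote oscillations that decay faster.

Equation (30) contains the period $2\pi/|\mu|$ of Ref. [7] and has three further consequences.

- Flutter decays at every finite coupling. The exponent is independent of $Q$ and of the sign of $c$. It increases from $1$ at weak coupling toward $3/2$ at strong coupling.
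- Near the sonic threshold, $\mathcal A\propto(Q-k_F)^d$. The amplitude vanishes there for repulsion and is enhanced for attraction.
- For fast injection, $\mathcal A\propto1/Q$.

The expansion holds at fixed $c$ and $Q$. It is not uniform as $Q\to k_F$, $c\to0$ or $|c|\to\infty$.

## 5.3 Independent checks

As $c\to0$, we have $\mu\simeq2cn$, while $J$, $Y$ and $\mathcal Z$ tend to $1$. Equation (30) predicts

$$\delta P\simeq\frac{2\cos\mu t}{\pi Qt}.\tag{32}$$

This can be checked without the Bethe ansatz.

For $t\sim1/|c|$, the leading process is a single exchange collision. It produces a fermion at $Q-\kappa$, a hole at $k$ and the impurity at $k+\kappa$, with matrix element $-2c/L$. Let $|1\rangle$ be the normalized uniform superposition of hole momenta. Relative to the initial energy, this sector has the Hamiltonian

$$h_\kappa=-2\kappa(Q-\hat k)-\mu|1\rangle\langle1|.$$

To first order in the collision amplitude,

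$$P-Q=\frac{\mu^2}{2\pi n}\int d\kappa\,\langle\chi|\hat k-Q|\chi\rangle,\qquad |\chi\rangle=\frac{1-e^{-ih_\kappa t}}{h_\kappa}|1\rangle.$$

Let $\tilde k$ be $\hat k$ projected onto the complement of $|1\rangle$. For small $\kappa$, the time-dependent part of $|\chi\rangle$ is

$$\frac1\mu\,e^{i(\mu+2\kappa Q)t}|1\rangle+\frac1\mu\,\frac{e^{2i\kappa(Q-\tilde k)t}}{Q-\tilde k}\,\hat k|1\rangle.$$

Integrating the cross term over $\kappa$ gives

$$\delta P=\frac{\cos\mu t}{nQt}\,\langle1|\hat k\,\delta(\tilde k)\,\hat k|1\rangle.$$

For $g(z)=\langle1|(z-\hat k)^{-1}|1\rangle$, we have $g(i0)=-i\pi/2k_F$. The last matrix element is therefore $\pi^{-1}\mathrm{Im}[1/g(i0)]=2k_F/\pi^2$. This reproduces Eq. (32), including its coefficient and sign.

The phase can be compared with the extrema reported in Ref. [7] for $N=L=22$ and $Q\approx4.57$. The table lists the alternating minima and maxima of the cosine in Eq. (30), using $n=21/22$ and the time unit of that paper.

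| Coupling | Eq. (30) | Ref. [7] |
|---|---|---|
| $c=5$ | 3.9, 8.7, 13.6 | 4.7, 8.9, 14.0 |
| $c=-5$ | 1.3, 2.7, 4.2, 5.6 | 1.2, 2.4, 3.9, 5.4 |

The positions agree within a tenth of a period or slightly more, with no fitted parameter. These are early times on a small ring, so the comparison is a consistency check and does not test the exponent.

# 6 Conclusion

We derived the long-time form of quantum flutter in the single-spin flipped Fermi gas, for attractive and repulsive interactions. First, a comparison of the stationary contributions singles out the exciton–magnon beat at frequency $|\mu|$ as the slowest oscillation. Second, this beat is carried by magnons close to the irregular Bethe state, which explains the threshold at $Q=k_F$. Finally, the beat is proportional to the Ramsey signal of a resting impurity divided by time. It therefore decays as $t^{-1-2d^2}$, with the amplitude and phase given by Eqs. (30) and (31). A measurement of the flutter envelope would thus give the orthogonality-catastrophe exponent of the polaron.

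# Appendix: Exponents of Class II Terms

Let $Q>k_F$ and $\Phi=|\boldsymbol\nu|^2+|\boldsymbol\nu'|^2-\boldsymbol\nu\cdot\boldsymbol\nu'$. We show that the right side of Eq. (21) exceeds $1+2d^2$ for any two distinct stationary configurations. Since $1+2d^2<3/2$, only $|h|,|h'|\le1$ need be considered. We use

$$\Phi\ge\tfrac34\max\big(|\boldsymbol\nu|^2,|\boldsymbol\nu'|^2,|\boldsymbol\nu-\boldsymbol\nu'|^2\big),\qquad \Phi\ge\tfrac12\big(|\boldsymbol\nu|^2+|\boldsymbol\nu'|^2\big).$$

Call a configuration *large* if some $|\nu_\pm|\ge1$. Two large configurations have $\Phi\ge1$. If they are large at different edges, then $\Phi\ge3/2$.

The gas configuration with $h=0$ is unique and has $\ell_+\ge1$. A hard excitation comoving with a gas state must be a hole, so $\ell_++\ell_-=1$. All gas configurations are therefore large. For $c>0$, a distinct pair has $h^2+h'^2\ge1$, and so $\eta\ge3/2$.

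For $c<0$, put $u_\pm=1-\theta_\pm$. Then $u_+$ increases with $\lambda$ and $u_-$ decreases. Since $u_++u_-\ge2|d|$, we have $|\boldsymbol u|^2\ge2d^2$.

The gas configuration with $h=0$ has $\boldsymbol\nu=(y,-\alpha)$, where $\alpha\ge0$ and $y\ge1+\alpha$. A bound configuration has

$$\boldsymbol\nu=\boldsymbol j-\boldsymbol u,\qquad j_++j_-=h,\qquad Q=p-hv/2+k_F(j_+-j_-).$$

For $\lambda\ge0$, Eq. (8) gives $p\le2\lambda\le v$. A comoving hole has $|v|<v_F$, so it requires $|\lambda|<k_F$ and $p-v/2<k_F$. This excludes $\boldsymbol j=(0,1)$. Only two types of configuration are then not large:

- Type A has $\boldsymbol j=(0,0)$.
- Type B has $\boldsymbol j=(1,0)$, and requires $u_+<1/2$ and $Q<2k_F$.

**(i) $h=h'=0$.** For two bound configurations with $\lambda>\lambda'$, momentum conservation gives $j_+<j'_+$. Both components of $\boldsymbol\nu-\boldsymbol\nu'$ then exceed $1$ in modulus, so $\Phi>3/2$.

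For the gas configuration paired with type A, $\Phi\ge|\boldsymbol u|^2+y^2-\alpha+u_+y>1+2d^2$. Any other bound partner is large at the opposite edge or has $\nu_+<-1$. In either case $\Phi\ge3/2$.

**(ii) $h\ne0$ and $h'\ne0$.** If either configuration is large, then $\eta\ge7/4$. Otherwise both are of type B. Each has $|\boldsymbol\nu|^2>|\boldsymbol u|^2\ge2d^2$, so $\eta>1+2d^2$.

**(iii) $h\ne0$ and $h'=0$.** We need $\Phi>\frac12+2d^2$, which holds if both configurations are large. Four cases remain.

- *Large with A.* A large configuration with $h=\pm1$ has $|\boldsymbol\nu|^2\ge2$ if it contains a hole, and $|\boldsymbol\nu|^2>1+|\boldsymbol u|^2$ if it contains a particle. Type A has $|\boldsymbol\nu'|^2\ge2d^2$. The second bound on $\Phi$ suffices.
- *B with A.* Here $p(\lambda')=p(\lambda)+k_F-v/2$, so $\lambda'>\lambda$. Hence $u'_+>u_+$ and $u'_-<u_-$, which give $\Phi>|\boldsymbol u'|^2+1-u_+>\frac12+2d^2$.
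- *B with gas.* The inequality $y\ge1+\alpha$ gives $\Phi\ge|\boldsymbol u|^2+1-u_+>\frac12+2d^2$.
- *B with $\boldsymbol j'=(m,-m)$, $m\ne0$.* Since $Q<2k_F$, $\lambda'$ and $m$ have opposite signs. Thus $|\boldsymbol\nu'|^2=2m^2+2m(u'_--u'_+)+|\boldsymbol u'|^2>2$, and $\Phi>3/2$.

This covers all cases.

# References

[1] F. Meinert et al., Science 356, 945 (2017).

[2] M. Horvath et al., arXiv:2602.12320.

[3] C. J. M. Mathy, M. B. Zvonarev and E. Demler, Nat. Phys. 8, 881 (2012).

[4] M. Knap, C. J. M. Mathy, M. Ganahl, M. B. Zvonarev and E. Demler, Phys. Rev. Lett. 112, 015302 (2014).

[5] P. E. Dolgirev et al., Phys. Rev. X 11, 041015 (2021).

[6] Z.-H. Zhang, Y. Jiang, H.-Q. Lin and X.-W. Guan, arXiv:2307.05955.

[7] X. Yin and S. Zhao, arXiv:2610.09431.

[8] J. B. McGuire, J. Math. Phys. 6, 432 (1965); 7, 123 (1966).

[9] D. M. Edwards, Prog. Theor. Phys. Suppl. 101, 453 (1990); H. Castella and X. Zotos, Phys. Rev. B 47, 16186 (1993).

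[10] O. Gamayun, A. G. Pronko and M. B. Zvonarev, arXiv:1410.1502 and arXiv:1511.05922.

[11] O. Gamayun, O. Lychkovskiy, E. Burovski, M. Malcomson, V. V. Cheianov and M. B. Zvonarev, Phys. Rev. Lett. 120, 220605 (2018).

[12] O. Gamayun and O. Lychkovskiy, SciPost Phys. 17, 063 (2024).

[13] F. T. Sant'Ana, arXiv:2611.32280.

[14] G. Orso, arXiv:2604.12475.

[15] N. Kitanine, K. K. Kozlowski, J. M. Maillet, N. A. Slavnov and V. Terras, arXiv:1206.2630.

[16] N. Kitanine, K. K. Kozlowski, J. M. Maillet and V. Terras, arXiv:1312.5089; K. K. Kozlowski and J. M. Maillet, arXiv:1501.07711.
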